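\documentclass[envcountsame,a4paper,10pt]{llncs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{times,amsmath,amssymb,enumerate}

\newcommand{\df}{\mathsf{D}}
\newcommand{\ind}{\mathsf{Ind}}
\newcommand{\exc}{\mathsf{Exc}}
\newcommand{\inc}{\mathsf{Inc}}
\newcommand{\fo}{\mathsf{FO}}
\newcommand{\foc}{\mathsf{FOC}}
\newcommand{\so}{\mathsf{SO}}
\newcommand{\har}{\mathsf{FO}(\mathsf{I})}
\newcommand{\val}{\mathrm{Val}}
\newcommand{\dep}[1]{\mathord{=}(#1)}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\mB}{\mathfrak{B}}

\title{Complexity of validity in two-variable logics with team semantics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that validity in two-variable dependence logic is exactly as hard as validity in full second-order logic, even for equality-free sentences with one binary relation symbol and one occurrence of a dependence atom. Two-variable exclusion and independence logics have the same complexity, whereas validity in two-variable inclusion logic is $\Pi^1_2$-complete. All four problems are decidable precisely over monadic vocabularies. We also determine the quantifier prefixes for which validity in dependence logic is decidable. It is undecidable already for the prefix $\forall\exists$, and whether this class is as hard as second-order logic is independent of ZFC.
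\end{abstract}

\section{Introduction}

Satisfiability is NEXPTIME-complete both for \emph{two-variable logic} $\fo^2$ \cite{GKV} and for its extension $\foc^2$ with counting quantifiers \cite{PH}. Several other modest extensions of $\fo^2$ are undecidable, for example those with fixed points, with cardinality comparison or with several well-orders \cite{GOR,Otto}. All these logics are closed under negation, so their validity problems need no separate treatment.

The situation is different for logics based on the \emph{team semantics} of Hodges \cite{Hodges}. The best known of them are \emph{dependence logic} $\df$ \cite{Va07}, \emph{independence logic} $\ind$ \cite{GV}, and \emph{inclusion} and \emph{exclusion logics} $\inc$ and $\exc$ \cite{Galliani}. Validity in $\df$ is as hard as validity in second-order logic, that is, complete for the class $\Pi_2$ of the L\'evy hierarchy \cite{Va01,Va07}. Validity in $\inc$ is not arithmetical \cite{Yang}. Kontinen, Kuusisto, Lohmann and Virtema \cite{KKLV} proved that the two-variable fragment $\df^2$ has a NEXPTIME-complete satisfiability problem, and asked for the complexity of its validity problem. Kontinen, Kuusisto and Virtema \cite{KKV} showed by a tiling argument that this problem is $\Sigma^0_1$-hard. To our knowledge no better lower bound has been published; see also \cite{Luck}.

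In this article we prove that validity in $\df^2$ is many-one equivalent to validity in second-order logic (Theorem~\ref{thm:main}). The lower bound needs no equality, only one binary relation symbol, and only one occurrence of a dependence atom. It transfers to $\exc^2$ and $\ind^2$, while validity in $\inc^2$ turns out to be $\Pi^1_2$-complete (Theorems~\ref{thm:exc} and~\ref{thm:inc}). These results hold over every relational vocabulary with a symbol of arity at least two. Over the remaining vocabularies all four problems are decidable (Theorem~\ref{thm:monadic}).

We then ask whether two \emph{quantifiers} can do the work of two variables. We show that validity in the logic of the H\"artig quantifier reduces to validity of prenex sentences $\forall x\exists y\,\theta$ of dependence logic (Theorem~\ref{thm:hartig}). The statement that this prefix class is as hard as second-order logic holds in the constructible universe, but fails after adding sufficiently many Cohen reals (Theorem~\ref{thm:indep}). Finally, we show that the prefixes with a decidable validity problem are exactly those in $\exists^*$, $\forall^*$ and $\exists\forall^*$ (Theorem~\ref{thm:prefix}).

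\section{Preliminaries}

We work in ZFC. Structures are nonempty, and vocabularies are relational unless stated otherwise. We write $\val(\mathcal L)$ for the set of valid sentences of a logic $\mathcal L$, and $\val(\mathcal L(\tau))$ for those of vocabulary $\tau$. Second-order logic is denoted by $\so$ and its existential fragment by $\Sigma^1_1$. The symbols $\le_m$ and $\equiv_m$ refer to computable many-one reductions.

\subsection{Logics based on team semantics}

Formulas are in negation normal form, and other Boolean combinations of first-order formulas are abbreviations. A \emph{team} is a set of assignments with a common domain. A team $X$ satisfies a literal if all its members do, and a conjunction if it satisfies both conjuncts. It satisfies $\varphi\vee\psi$ if it is the union of a team satisfying $\varphi$ and a team satisfying $\psi$. It satisfies $\exists x\,\varphi$ if $\{s[a/x]\mid s\in X,\ a\in F(s)\}$ satisfies $\varphi$ for some choice of nonempty sets $F(s)\subseteq A$, and $\forall x\,\varphi$ if this holds with $F(s)=A$. The logics $\df$, $\exc$, $\inc$ and $\ind$ extend $\fo$ with the following atoms, respectively.
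\begin{itemize}
\item $\dep{\bar x,y}$: members of $X$ that agree on $\bar x$ agree on $y$. If $\bar x$ is empty, this is a \emph{constancy atom}.
\item $\bar x\mid\bar y$: no value of $\bar x$ in $X$ is a value of $\bar y$ in $X$.
\item $\bar x\subseteq\bar y$: every value of $\bar x$ in $X$ is a value of $\bar y$ in $X$.
\item $\bar x\,\bot_{\bar z}\,\bar y$: if $s,s'\in X$ agree on $\bar z$, then some member of $X$ agrees with $s$ on $\bar x\bar z$ and with $s'$ on $\bar y$.
\end{itemize}
A superscript $2$ indicates that only the variables $x$ and $y$ are used.

The following facts are standard \cite{Va07,Galliani,GV}. A team satisfies a first-order formula iff all its members do. Satisfaction depends only on the values of the free variables. The empty team satisfies every formula, so a disjunction of \emph{sentences} is true iff one of the disjuncts is. Formulas of $\df$ and $\exc$ are \emph{downwards closed}, i.e., preserved in subteams, so in these logics the sets $F(s)$ can be taken to be singletons. Sentences of all four logics translate effectively into $\Sigma^1_1$, and hence their validity problems reduce to $\val(\so)$.

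Let $\rho(x,y)$ be first-order, and let $\delta$ have no free variable other than $x$. We write $\delta(y)$ for $\delta$ with $x$ and $y$ interchanged, and define
\[
\dia{\rho}\delta:=\exists y\,(\rho\wedge\delta(y)),\qquad [\rho]\delta:=\forall y\,\bigl(\neg\rho\vee(\rho\wedge\delta(y))\bigr).
\]
For $Z\subseteq A$, let $\rho(Z)$ be the set of $\rho$-successors of elements of $Z$. Let $\dia{\rho}Z$ (resp.\ $[\rho]Z$) be the set of elements some (resp.\ all) of whose $\rho$-successors are in $Z$. We identify a set $Y\subseteq A$ with the corresponding team with domain $\{x\}$. Directly from the semantics,
\begin{equation}\label{eq:modal}
\begin{aligned}
\mA\models_Y[\rho]\delta&\ \text{ iff }\ \mA\models_{\rho(Y)}\delta,\\
\mA\models_Y\dia{\rho}\delta&\ \text{ iff }\ \mA\models_Z\delta\text{ for some }Z\subseteq\rho(Y)\text{ with }Y\subseteq\dia{\rho}Z.
\end{aligned}
\end{equation}

\subsection{Graph vocabularies}

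A \emph{graph vocabulary} consists of a binary symbol $E$ and finitely many unary symbols. Successors, predecessors and edges refer to $E$ unless another relation is named. When we introduce a family of \emph{sorts}, we take fresh unary symbols and let $R(x)$ abbreviate the statement that $x$ satisfies $R$ and no other symbol of the family. Thus the sorts of a family are disjoint in every structure.

\begin{lemma}\label{lem:voc}
Let $\mathcal L\in\{\df^2,\exc^2,\ind^2,\inc^2\}$, and let $R$ be a symbol of arity at least two. From an $\mathcal L$-sentence $\varphi$ of a graph vocabulary one can compute an $\mathcal L(\{R\})$-sentence that is valid iff $\varphi$ is. No occurrences of equality or of non-first-order atoms are added.
\end{lemma}
\begin{proof}
Since $R(x,y,\dots,y)$ can serve as $E(x,y)$, it suffices to remove the unary symbols $U_1,\dots,U_n$. Define
\[
H_0(x):=\forall y\,\neg E(x,y),\qquad H_{i+1}(x):=\exists y\,E(x,y)\wedge\forall y\,(E(x,y)\to H_i(y)),
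\]
and $\Delta(x):=\bigwedge_{i\le n+1}\neg H_i(x)$. Obtain $\varphi'$ from $\varphi$ by relativizing the quantifiers, as in $\exists x(\Delta(x)\wedge\cdots)$ and $\forall x(\neg\Delta(x)\vee(\Delta(x)\wedge\cdots))$, and then replacing $U_i$ by $\dia{E(x,y)}H_{i+1}$. If $\Delta$ is nonempty, $\varphi'$ states that $\varphi$ holds in the structure thus defined on $\Delta$.

Every structure $\mB$ arises in this way. Add points $m_0,\dots,m_{n+1}$ with edges from $m_{i+1}$ to $m_i$. Give each $b\in B$ edges to $m_0$, to $m_1$, and to those $m_{i+1}$ for which $U_i(b)$ holds. By induction, $H_i$ holds at $m_i$ only. Hence $\forall x\neg\Delta(x)\vee\varphi'$ is as required.\qed
\end{proof}

\section{Hardness via star axioms}\label{sec:star}

In this section we introduce first-order sentences whose \emph{negations} are easy to express with two variables. We show that, with the help of additional elements, they can describe the models of any $\Sigma^1_1$-sentence.

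\begin{definition}
A \emph{star axiom} is a sentence $\sigma=\forall z_1\dots\forall z_m\exists x\bigwedge_{j\le m}\gamma_j(x,z_j)$, where $m\ge1$ and each $\gamma_j$ is a quantifier-free first-order formula without negated equalities. Its \emph{witness sets} in $\mA$ are the sets $W_\sigma(\bar c):=\{a\mid\mA\models\bigwedge_j\gamma_j(a,c_j)\}$, where $\bar c\in A^m$.
\end{definition}

The axiom fails iff for some $\bar c$ the sets $\{a\mid\neg\gamma_j(a,c_j)\}$ cover the domain. Therefore
\begin{equation}\label{eq:negstar}
\mA\not\models\sigma\quad\text{iff}\quad\mA\models\forall x\exists y\bigvee_{j\le m}\bigl(\dep{y}\wedge\neg\gamma_j(x,y)\bigr).
\end{equation}

We shall present star axioms as \emph{clauses} $\forall z_1{\in}R_1\dots\forall z_m{\in}R_m\,(\delta_1\vee\dots\vee\delta_r)$, where the $R_j$ are sorts. Three kinds of disjuncts are allowed.
\begin{enumerate}[(a)]
\item A formula $\exists x{\in}R\,\bigwedge_j\gamma_{R,j}(x,z_j)$, with conjuncts as in the definition. It \emph{uses} the sort $R$.
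\item A literal $\ell(z_i,z_j)$ other than a negated equality. It is rewritten in the form (a) as $\exists x{\in}R_i\,(x=z_i\wedge\ell(x,z_j))$, or symmetrically. So it uses $R_i$ or $R_j$, whichever we choose.
\item A quantifier-free condition on a single variable $z_j$. We drop the restriction $z_j\in R_j$, and collect $\neg R_j(z_j)$ and all such disjuncts into one disjunct $\exists x{\in}Z_j\,(\neg R_j(z_j)\vee\cdots)$. Here $Z_1,Z_2,\dots$ are \emph{auxiliary sorts} reserved for this purpose.
\end{enumerate}
We require that \emph{no sort is used twice} in a clause. The clause then stands for the star axiom with $\gamma_j:=\bigvee_R(R(x)\wedge\gamma_{R,j}(x,z_j))$. As the sorts are disjoint, a witness set of this axiom is the union of the witness sets of the disjuncts. In particular, the axiom is equivalent to the clause whenever the auxiliary sorts are nonempty.

The next proof treats assignments as elements, in the manner of Tarski's cylindric algebras.

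\begin{lemma}\label{lem:star}
From a $\Sigma^1_1$-sentence $\Phi$ of a graph vocabulary $\tau$ one can compute a finite set $\Sigma_\Phi$ of star axioms, in a larger graph vocabulary with a sort $D$, such that the following hold.
\begin{enumerate}
\item In every model of $\Sigma_\Phi$, the sort $D$ is nonempty and contains the unary relations of $\tau$.
\item The $\tau$-structures induced on $D$ by the (finite) models of $\Sigma_\Phi$ are exactly the (finite) models of $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Phi=\exists\bar R\,\psi$, where $\psi$ is first-order, is in negation normal form, and has its variables among $v_1,\dots,v_k$ with $k\ge3$. By reserving the first few variables and using equalities, we may assume that each quantified symbol $R$, of arity $r$ say, occurs only in the atom $R(v_1,\dots,v_r)$. We introduce sorts $D$, $T$, $M_i$ and $M_i'$ ($i\le k$), auxiliary sorts, and a unary symbol $T_\chi$ for each subformula $\chi$ of $\psi$. Condition 1 and the nonemptiness of the auxiliary sorts are star axioms as they stand, after adding dummy quantifiers.

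For $i\le k$ and $S\in\{D,T\}$ we take the clauses
\begin{align*}
&\forall p{\in}S\ \exists x{\in}M_i\,E(p,x),\\
&\forall p{\in}S\ \forall m{\in}M_i\ \forall m'{\in}M_i'\ \bigl(\neg E(p,m)\vee\neg E(m,m')\vee E(p,m')\bigr),\\
&\forall p{\in}S\ \forall m{\in}M_i\ \forall m'{\in}M_i'\ \bigl(\neg E(p,m)\vee E(m,m')\vee\neg E(p,m')\bigr),\\
&\forall m_1,m_2{\in}M_i\ \bigl(m_1=m_2\vee\exists x{\in}M_i'\,(E(m_1,x)\wedge\neg E(m_2,x))\bigr).
\end{align*}
In the two middle clauses the literals use $S$, $M_i$ and $M_i'$, in this order. These two clauses state that $p$ and any successor $m\in M_i$ of $p$ have the same successors in $M_i'$. By the last clause, these successors determine $m$. Thus $E$ defines a function $\pi_i:D\cup T\to M_i$. We write $z\neq_iz'$ for the disjunct $\exists x{\in}M_i\,(E(z,x)\wedge\neg E(z',x))$, which uses $M_i$ and means $\pi_i(z)\ne\pi_i(z')$.

Next we take the clauses
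\begin{gather*}
\forall a,b{\in}D\,(a\ne_ib\vee a=b),\qquad\forall m{\in}M_i\,\exists x{\in}D\,E(x,m),\\
\forall m_1{\in}M_1\dots\forall m_k{\in}M_k\ \exists x{\in}T\,\textstyle\bigwedge_jE(x,m_j).
\end{gather*}
Now $\pi_i$ maps $D$ bijectively onto $M_i$. Each $t\in T$ codes the assignment $s_t$ into $D$ given by $\pi_i(s_t(v_i))=\pi_i(t)$, and every assignment has a code.

The remaining clauses state, by conditions of kind (c), that on $T$ the symbol $T_\psi$ always holds, $T_{\chi\wedge\chi'}$ implies $T_\chi\wedge T_{\chi'}$, and $T_{\chi\vee\chi'}$ implies $T_\chi\vee T_{\chi'}$. They also include the following, where $t,t'$ range over $T$, $a,b$ over $D$, and $m_j$ over $M_j$:
\begin{align*}
&\neg T_{\ell(v_i,v_j)}(t)\vee t\ne_ia\vee t\ne_jb\vee\ell(a,b),\\
&\neg T_{R(v_1,\dots,v_r)}(t)\vee\neg T_{\neg R(v_1,\dots,v_r)}(t')\vee\textstyle\bigvee_{j\le r}t\ne_jt',\\
&\neg T_{\forall v_i\chi}(t)\vee T_\chi(t')\vee\textstyle\bigvee_{j\ne i}t\ne_jt',\\
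&\neg T_{\exists v_i\chi}(t)\vee\textstyle\bigvee_j\neg E(t,m_j)\vee\exists x{\in}T\,\bigl(T_\chi(x)\wedge\bigwedge_{j\ne i}E(x,m_j)\bigr).
\end{align*}
In the first line $\ell$ is a literal of $\tau\cup\{=\}$ and $i\neq j$. If $\ell(a,b)$ is $\neg\,a=b$, we write $a\ne_lb$ instead, with some $l\notin\{i,j\}$. For a literal in the single variable $v_i$ we omit $b$ and $t\ne_jb$. In the last line $\neg E(t,m_j)$ uses $M_j$.

Given a model of these axioms, interpret each quantified symbol $R$ by the set of tuples $(s_t(v_1),\dots,s_t(v_r))$ such that $t\in T$ and $T_{R(v_1,\dots,v_r)}(t)$. By induction on $\chi$, if $t\in T$ and $T_\chi(t)$, then $s_t$ satisfies $\chi$ in $D$. Each step is given by the corresponding clause and the fact that all assignments have codes. Hence the structure on $D$ satisfies $\Phi$.

Conversely, let $D$ carry a model of $\Phi$, and fix witnesses for $\bar R$. Let $M_i$ and $M_i'$ be copies of $D$, let $T=D^k$, and let the auxiliary sorts be singletons. Draw edges from $a\in D$, and from every tuple with $i$th component $a$, to the copies of $a$ in $M_i$ and $M_i'$. Draw also an edge from the former copy to the latter. Let $T_\chi$ consist of the tuples satisfying $\chi$. All the axioms hold, and the structure is finite if $D$ is.\qed
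\end{proof}

\section{The validity problem of $\df^2$ is $\Pi_2$-complete}

In this section we reduce $\val(\so)$ to $\val(\df^2)$. We begin with a combinatorial form of Hintikka's reduction of second-order validity to $\Sigma^1_1$-validity \cite{Hintikka}.

\begin{definition}
A \emph{conflict structure} is an $\{E,P,V,Q\}$-structure in which $P$, $V$ and $Q$ are disjoint sets, each element of $V$ has exactly one predecessor in $P$, and two elements of $V$ are joined by an edge iff they are distinct and have a common successor in $Q$. A subset of $V$ is \emph{independent} if it spans no edge. A \emph{solution} is an independent subset of $V$ that contains a successor of every element of $P$.
\end{definition}

\begin{lemma}\label{lem:so}
From an $\so$-sentence $\varphi$ one can compute a $\Sigma^1_1$-sentence $\Phi$, all of whose models are conflict structures, such that $\varphi$ is valid iff every model of $\Phi$ has a solution.
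\end{lemma}
\begin{proof}
We may assume that $\varphi$ has the empty vocabulary and that its second-order variables are relation variables of a common arity $r$. Let $\Phi$ state that the structure is a conflict structure, and that there are a nonempty set $U$, a bijection identifying $V$ with $P\times U^r$, and a set $\varepsilon\subseteq P\times U^r$ such that
\begin{enumerate}
\item the predecessor of $(p,\bar u)$ in $P$ is $p$;
\item $(p,\bar u)$ and $(p',\bar u')$ are joined iff $\bar u=\bar u'$ and exactly one of them is in $\varepsilon$;
\item $\varphi$ fails in $U$ when the relation variables range over the sets $\varepsilon_p:=\{\bar u\mid(p,\bar u)\in\varepsilon\}$, $p\in P$.
\end{enumerate}
The last condition is first-order, since it quantifies over elements of $P$.

We claim that a solution exists iff some $Y\subseteq U^r$ differs from every $\varepsilon_p$. Given $Y$, the pairs $(p,\bar u)$ with $\bar u$ in the symmetric difference of $Y$ and $\varepsilon_p$ form a solution. Given a solution $X$, let $Y:=\{\bar u\mid(p,\bar u)\in X\setminus\varepsilon\text{ for some }p\}$. By independence, $Y$ and $\varepsilon_p$ differ at $\bar u$ whenever $(p,\bar u)\in X$. This proves the claim.

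Hence in a model of $\Phi$ without a solution, $U$ is a countermodel of $\varphi$. Conversely, a countermodel $U$ yields such a model: take $P=\mathcal P(U^r)$, $\varepsilon_p=p$, and one element of $Q$ for each pair of joined elements of $V$.\qed
\end{proof}

Combining this with Lemma~\ref{lem:star}, we get
\begin{equation}\label{eq:key}
\varphi\text{ is valid iff every structure violates an axiom of }\Sigma_\Phi\text{ or has a solution.}
\end{equation}
This already yields the lower bound, with sentences of small quantifier rank.

\begin{proposition}\label{prop:rank}
$\val(\so)$ reduces to the validity problem of $\df^2$-sentences of quantifier rank two.
\end{proposition}
\begin{proof}
By \eqref{eq:negstar} and \eqref{eq:key}, it suffices to express, in models of $\Sigma_\Phi$, that a solution exists. Consider $\forall x(\varphi_1\vee\varphi_2)$, where
\begin{align*}
\varphi_1&:=V(x)\wedge\forall y\,\bigl(\neg Q(y)\vee\neg E(x,y)\vee\dep{y,x}\bigr),\\
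\varphi_2&:=\exists y\,\Bigl(\dep{y,x}\wedge\bigl((\neg P(x)\wedge x=y)\vee(P(x)\wedge V(y)\wedge E(x,y))\bigr)\Bigr).
\end{align*}
A set $X$ satisfies $\varphi_1$ iff it is an independent subset of $V$. Its complement then satisfies $\varphi_2$ iff every $p\in P$ has a successor in $X$. Indeed, the injection required by $\varphi_2$ fixes $V\setminus X$ pointwise, and distinct elements of $P$ have no common successor in $V$.\qed
\end{proof}

We next eliminate equality and all but one of the dependence atoms. For this we pass through sentences $\exists X_1\dots\exists X_q\,\chi$, where the $X_i$ are unary and $\chi$ is an equality-free $\fo^2$-sentence of a graph vocabulary. We call them \emph{colouring sentences}. The following lemma is close to Thomason's reduction of second-order logic to modal frame consequence \cite{Thomason}.

\begin{lemma}\label{lem:col}
$\val(\so)$ reduces to the validity problem of colouring sentences.
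\end{lemma}
\begin{proof}
Colouring sentences are closed under disjunction and can state that a solution exists. By \eqref{eq:key}, it remains to express that a star axiom $\sigma$ fails. Obtain $\gamma_j^*$ from $\gamma_j(x,y)$ by replacing equalities between $x$ and $y$ by $X_j(x)$, and trivial equalities by $\top$. Consider
\[
\exists X_1\dots\exists X_m\Bigl(\bigwedge_j\exists x\,X_j(x)\wedge\forall x\bigvee_j\forall y\,\bigl(X_j(y)\to\neg\gamma_j^*(x,y)\bigr)\Bigr).
\]
If $W_\sigma(\bar c)=\emptyset$, the sets $X_j=\{c_j\}$ are witnesses. Conversely, given witnesses $X_j$, pick $c_j\in X_j$. Equality occurs only positively in $\gamma_j$, so $\gamma_j(a,c_j)$ implies $\gamma_j^*(a,c_j)$. Hence $W_\sigma(\bar c)=\emptyset$.\qed
\end{proof}

In the next proof the dependence atom guesses a colouring, and the truth values of subformulas are then stored on copies of the elements. We cannot state in $\fo^2$ that the copies correspond bijectively to the originals. The construction is therefore arranged so that any failure of bijectivity only helps to make the sentence true.

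\begin{lemma}\label{lem:one}
From a colouring sentence $\Theta$ one can compute an equality-free $\df^2$-sentence $\Theta'$ of a graph vocabulary, with exactly one occurrence of a dependence atom, that is valid iff $\Theta$ is.
\end{lemma}
\begin{proof}
Let $\Theta=\exists X_1\dots\exists X_q\,\chi$ and $p=2^q$. The \emph{colours} $\psi_1(x),\dots,\psi_p(x)$ are the conjunctions that decide each $X_i(x)$. We extend them to a list $\psi_1,\dots,\psi_n$, where $n>p$, $\psi_n$ is equivalent to $\chi$, and each $\psi_i$ with $i>p$ has one of the forms
\[
\textstyle\bigwedge_{j\in J}\psi_j,\qquad\bigvee_{j\in J}\psi_j,\qquad\dia{\rho}\psi_j,\qquad[\rho]\psi_j.
\]
Here the indices $j$ are smaller than $i$, the set $J$ may be empty, and $\rho$ is quantifier-free and contains neither equality nor any $X_i$.

This is the usual modal form of $\fo^2$, cf.\ \cite{LSW}. To see that it exists, note that the formulas so obtainable are closed under negation up to equivalence and include the atoms in $x$. Furthermore, by disjunctive normal form, a formula $\exists y\,\eta(x,y)$ is a disjunction of formulas $\eta_1\wedge\dia{\rho}\eta_2$, where $\eta_1$ and $\eta_2$ have at most one free variable and smaller quantifier rank. By inserting one-element disjunctions, we also arrange that no colour is a conjunct of a later $\psi_i$.

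Introduce sorts $O,S_1,\dots,S_n$, and define
\begin{align*}
\lambda_j(x,y)&:=O(x)\wedge S_j(y)\wedge E(x,y),&\lambda_J&:=\textstyle\bigvee_{j\in J}\lambda_j,\\
\iota(x,y)&:=\neg O(x)\wedge\neg O(y)\wedge E(x,y)\wedge E(y,x),&\rho^O&:=O(x)\wedge O(y)\wedge\rho.
\end{align*}
If $\lambda_j(a,c)$ holds, we call $c$ a \emph{$j$-copy} of $a$. Let the $\fo^2$-sentence $\alpha$ state that $O$ is nonempty, that each element of $O$ has a $j$-copy for every $j$, and that $E(x,x)$ holds outside $O$. In models of $\alpha$, the relation $\iota$ is reflexive and symmetric on the complement of $O$.

For $i>p$, and according to the four forms of $\psi_i$, let $u_i$ be the string of operators
\[
[\lambda_J\vee\iota],\qquad\dia{\lambda_J\vee\iota},\qquad\dia{\rho^O\vee\iota}\dia{\lambda_j\vee\iota},\qquad[\rho^O\vee\iota]\dia{\lambda_j\vee\iota}.
\]
Define
\begin{align*}
w_i&:=\dia{\lambda_i(y,x)\vee(\neg S_i(x)\wedge\iota(x,y))}\ u_i\ \dia{\iota},\\
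\delta&:=\exists y\,\bigl(\lambda_{\{1,\dots,p\}}(y,x)\wedge\dep{y,x}\bigr),\\
\Theta'&:=\neg\alpha\vee\exists x\,\bigl(S_n(x)\wedge w_nw_{n-1}\cdots w_{p+1}\,\delta\bigr).
\end{align*}
For a set $C_p$, put $C_i:=w_iC_{i-1}$ for $p<i\le n$. By \eqref{eq:modal} and downward closure, the second disjunct of $\Theta'$ is true iff $S_n\cap C_n\ne\emptyset$ for some set $C_p$ satisfying $\delta$.

\smallskip
Assume first that $\Theta$ is valid, and let $\mA\models\alpha$. Choose sets $X_i$ making $\chi$ true in the substructure on $O$, and evaluate the $\psi_j$ there. For each $a\in O$, of colour $\psi_j$ say, choose a $j$-copy $c_a$. The set $C_p:=\{c_a\mid a\in O\}$ satisfies $\delta$, because a right inverse of $a\mapsto c_a$ is injective. We prove by induction on $i\ge p$:
\begin{quote}
If $j\le i$ and $a\in O$ satisfies $\psi_j$, then some $j$-copy of $a$ is in $C_i$. If moreover $j>p$, then all of them are.
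\end{quote}
The case $i=p$ is clear. Let $i>p$.

For $j<i$ it suffices to show that every $c\in C_{i-1}\cap S_j$ is in $C_i$. Starting from $c$, only $\iota$-steps are possible along $w_i$. At each diamond before the last one we stay in place, by reflexivity. There is at most one box in $w_i$, and it leads to an $\iota$-neighbour of $c$. At the last diamond we return to $c$, by symmetry.

For $j=i$, let $a$ satisfy $\psi_i$. There are no $\iota$-steps from elements of $O$, and $C_{i-1}\setminus O\subseteq\dia{\iota}C_{i-1}$. Hence the induction hypothesis gives $a\in u_i\dia{\iota}C_{i-1}$ in each of the four cases. Its second part is needed only for conjunctions, and these have no colours as conjuncts. From any $i$-copy of $a$ the first diamond of $w_i$ can lead to $a$, so all these copies are in $C_i$.

Every $a\in O$ satisfies $\psi_n$. Thus $S_n\cap C_n\neq\emptyset$ and $\mA\models\Theta'$.

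\smallskip
Assume then that $\mB\not\models\Theta$. Extend $\mB$ to $\mA$ by putting $O=B$ and $S_j=B\times\{j\}$, with an edge from $b$ to $(b,j)$ and a loop at $(b,j)$. Then $\alpha$ holds, and $\iota$ is the identity relation on the copies. Let $C_p$ satisfy $\delta$. It consists of pairs $(b,j)$ with $j\le p$, at most one for each $b$. So we can choose the sets $X_i$ in such a way that $b$ has colour $\psi_j$ whenever $(b,j)\in C_p$.

We claim that $b$ satisfies $\psi_j$ whenever $j\le i$ and $(b,j)\in C_i$. For $i=p$ this has just been arranged. Let $i>p$. If $j<i$, every step of $w_i$ from $(b,j)$ stays in place, so $(b,j)\in C_{i-1}$. If $j=i$, the first step leads to $b$, so $b\in u_i\dia{\iota}C_{i-1}$. By the induction hypothesis and the definition of $u_i$, the element $b$ satisfies $\psi_i$. As $\chi$ is false in $(\mB,\bar X)$, the claim gives $S_n\cap C_n=\emptyset$. Hence $\mA\not\models\Theta'$.\qed
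\end{proof}

\begin{theorem}\label{thm:main}
Let $\tau$ contain a symbol of arity at least two. Then $\val(\df^2(\tau))\equiv_m\val(\so)$. The lower bound holds already for equality-free sentences that contain only this relation symbol and one occurrence of a dependence atom.
\end{theorem}
\begin{proof}
The upper bound follows from the translation into $\Sigma^1_1$. For the lower bound, compose the reductions of Lemmas~\ref{lem:col}, \ref{lem:one} and~\ref{lem:voc}.\qed
\end{proof}

\section{Validity problems of $\exc^2$, $\ind^2$ and $\inc^2$}

In this section we consider the other three logics. Two of them behave like dependence logic.

\begin{theorem}\label{thm:exc}
Let $\tau$ contain a symbol of arity at least two. Then $\val(\exc^2(\tau))\equiv_m\val(\ind^2(\tau))\equiv_m\val(\so)$. Atoms of the forms $u\mid v$ and $u\,\bot\,v$, with $u,v\in\{x,y\}$, suffice for the lower bounds.
\end{theorem}
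\begin{proof}
The atom $\dep{y}$ is equivalent to $\forall x\,(x=y\vee x\mid y)$ and to $y\,\bot\,y$. So by \eqref{eq:negstar}, both logics express the failure of star axioms. In a model of $\Sigma_\Phi$, let $\delta$ be either of the formulas
\[
\forall y\,\bigl(\neg V(y)\vee\neg E(x,y)\vee x\mid y\bigr),\qquad\forall y\,\bigl(\neg\,x=y\vee(\neg E(x,y)\wedge x\,\bot\,y)\bigr).
\]
A set $X\subseteq V$ satisfies the first iff it is disjoint from the set of its successors. It satisfies the second iff $X\times X$ contains no edge, since a Cartesian product that contains the diagonal of $X$ contains $X\times X$. In both cases $\delta$ defines independence. Thus $\forall x\,(\neg P(x)\vee\dia{V(y)\wedge E(x,y)}\delta)$ states that a solution exists. Now apply \eqref{eq:key} and Lemma~\ref{lem:voc}.\qed
\end{proof}

Constancy is not definable in inclusion logic, and we use well-foundedness instead. Fixed points and well-founded relations were used to obtain undecidable extensions of $\fo^2$ in \cite{GOR,Otto}. We first show how to express in $\inc^2$ that a composition $\rho_1;\dots;\rho_r$ of relations, read from left to right, has an infinite path. Paths may repeat elements.

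Let $K$ be a sort and $\lambda(x,y):=\neg K(x)\wedge K(y)\wedge E(x,y)$. For a formula $\rho$, put $\hat\rho:=\rho\vee(K(x)\wedge x=y)$. For quantifier-free $\rho_1,\dots,\rho_r$ that relate only elements outside $K$, define
\[
\mathit{path}(\bar\rho):=\exists x\,\Bigl(\neg K(x)\wedge[x=y\vee\lambda]\dia{\hat\rho_1}\cdots\dia{\hat\rho_r}\,\exists y\,(\hat\lambda(x,y)\wedge y\subseteq x)\Bigr).
\]

\begin{lemma}\label{lem:path}
Assume that every element outside $K$ has a $\lambda$-successor. If $\rho_1;\dots;\rho_r$ has an infinite path, then $\mathit{path}(\bar\rho)$ is true. The converse holds if $\lambda$ is a bijection from $A\setminus K$ onto $K$.
\end{lemma}
\begin{proof}
By \eqref{eq:modal}, the sentence is true iff there are sets $Y_0\neq\emptyset,Y_1,\dots,Y_r$ outside $K$ such that $Y_i\subseteq\rho_i(Y_{i-1})$, $Y_{i-1}\subseteq\dia{\rho_i}Y_i$, and $Y_r\cup\lambda(Y_0)$ satisfies $\exists y(\hat\lambda\wedge y\subseteq x)$. The last condition means that each element of $Y_r$ has a $\lambda$-successor in $\lambda(Y_0)$. It follows from $Y_r\subseteq Y_0$, and is equivalent to this inclusion if $\lambda$ is a bijection. If $Y_r\subseteq Y_0$, there is an infinite path. Conversely, if there is one, let $Y_0$ consist of all starting points of infinite paths. For each $a\in Y_0$ fix $a=a_0,a_1,\dots,a_r$ with $\rho_i(a_{i-1},a_i)$ and $a_r\in Y_0$, and let $Y_i:=\{a_i\mid a\in Y_0\}$.\qed
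\end{proof}

\begin{theorem}\label{thm:inc}
Let $\tau$ contain a symbol of arity at least two. Then $\val(\inc^2(\tau))$ is $\Pi^1_2$-complete.
\end{theorem}
\begin{proof}
Every sentence of $\inc$ is equivalent to a sentence of least fixed point logic \cite{GH}. That logic is closed under negation, and its satisfiable sentences have countable models \cite{Flum,Gradel}. So a sentence of $\inc$ is valid iff its $\Sigma^1_1$-translation holds in all countable structures. This is a $\Pi^1_2$-condition.

For the lower bound we use the following problem. The input is a positive Boolean combination $\chi(v)$ of inequalities $t<t'$. The terms are built from one variable $v$ by unary function symbols, among them $s$, $g$ and $h$. The question is whether these can be interpreted on $(\omega,<)$, with $s$ the successor function, so that $\forall v\,\chi$ holds and $\{(g(n),h(n))\mid n\in\omega\}$ has no infinite path.

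This problem is $\Sigma^1_2$-hard. A $\Sigma^1_2$-statement asserts that for some $f\in\omega^\omega$, a given tree recursive in $f$ is well-founded. We may assume that the tree has an edge. That $(g,h)$ enumerates its edges is first-order in $f,g,h,+,\times$, and the last two functions are fixed by their recursion equations. Skolemize these conditions to obtain a universal sentence. Add unary symbols for the zero function and for the two components of Cantor's bijection $\omega\to\omega^2$; these are fixed by universal one-variable recursion conditions. Their compositions give bijections $(p^k_1,\dots,p^k_k):\omega\to\omega^k$. Replace the variables $v_1,\dots,v_k$ by the terms $p_i^k(v)$. Then, innermost terms first, replace each term $F(t_1,\dots,t_l)$ by $F'(u(v))$. Here $F'$ is a unary symbol standing for $F$, the symbol $u$ is new, and we add the conjuncts $p^l_i(u(v))=t_i$. Finally, remove negations and equalities by using trichotomy and writing $t\le t'$ as $t<s(t')$.

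Let $\chi$ be an input. We may assume that $v<s(v)$ is one of its conjuncts. Introduce sorts $O$, $K$ and $S_f$, one for each function symbol $f$, and a unary symbol $U_{t,t'}$ for each inequality of $\chi$. Write $>$ for the restriction of $E$ to $O$. For $a,b\in O$, let $G_f(a,b)$ mean that $E(a,c)$ and $E(c,b)$ for some $c\in S_f$. For a term $t$, let $G_t$ be the corresponding composition. Let the $\fo^2$-sentence $\alpha$ state that
\begin{itemize}
\item $O$ is nonempty, and any two distinct elements of $O$ are comparable under $>$;
\item each $G_f$ is total on $O$, and every $a$ with $a>b$ for some $b$ is in the range of $G_s$;
\item each $a\in O$ satisfies $\chi$ when $t<t'$ is read as $U_{t,t'}(a)$;
\item every element outside $K$ has a $\lambda$-successor.
\end{itemize}
Let $\varphi$ be the disjunction of $\neg\alpha$ and the sentences $\mathit{path}(\bar\rho)$ for the compositions
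\[
\text{(i) }{>}\qquad\text{(ii) }G_{t'}^{-1};\mathrm{id}_{U_{t,t'}};G_t;{\ge}\qquad\text{(iii) }G_s;{>};{>}\qquad\text{(iv) }G_g^{-1};G_h,
\]
where $\mathrm{id}_U$ is the identity on $O\cap U$. Each is a composition of quantifier-free relations avoiding $K$.

A positive instance gives a countermodel of $\varphi$. Take $O=\omega$, let $S_f$ contain a midpoint for each pair $(n,f(n))$, interpret $U_{t,t'}$ by $t<t'$, and let $K$ be a copy of all other elements, attached by $\lambda$. Then $\alpha$ holds, (i)--(iii) are strictly decreasing, and (iv) has no infinite path. So $\varphi$ fails by Lemma~\ref{lem:path}.

Conversely, in a countermodel $\alpha$ holds and none of the compositions has an infinite path. By (i) and comparability, $O$ is well-ordered. If $U_{t,t'}(a)$, $G_t(a,b)$ and $G_{t'}(a,b')$, then $b<b'$, for otherwise (ii) has a loop at $b'$. In particular $G_s(a,b)$ implies $a<b$, and no element lies between $a$ and $b$, for otherwise (iii) has a loop at $a$. So $G_s$ is the successor function, and by $\alpha$ the order type is $\omega$. Choose a function inside each $G_f$. These functions satisfy $\forall v\,\chi$, and by (iv) they witness a positive instance. An application of Lemma~\ref{lem:voc} completes the proof.\qed
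\end{proof}

\section{Validity over monadic vocabularies}

In this section we show that the assumption on $\tau$ in the preceding theorems is necessary. Since $\df^2$ can compare infinite cardinalities, uncountable structures have to be taken into account. We do this by a finite version of the indiscernibility argument for Vaught's theorem on cardinals far apart \cite{Vaught}.

\begin{lemma}\label{lem:fin}
Let $\Phi$ be a $\Sigma^1_1$-sentence whose vocabulary $\tau$ consists of finitely many unary symbols. If $\Phi$ holds in all finite structures, then it is valid.
\end{lemma}
\begin{proof}
By Skolemization, the models of $\Phi$ are the $\tau$-reducts of the models of a universal sentence $\chi$ with function symbols. A \emph{cell} of a $\tau$-structure is the set of elements of a given atomic type. The sizes of the cells determine the structure up to isomorphism.

Let $\mA$ be infinite. Let $A_0$ be the union of its finite cells, and let $A_1,\dots,A_r$ be its infinite cells in nondecreasing order of size, defined by formulas $\alpha_1,\dots,\alpha_r$. Order $A$ linearly so that $A_0<\dots<A_r$, and use its elements as constants. Let $\Gamma$ consist of $\chi$, the diagram of $\mA$, sentences fixing the sizes of the finite cells, and all sentences
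\begin{equation}\label{eq:indisc}
\alpha_i(t(\bar a,\bar b))\to t(\bar a,\bar b)=t(\bar a,\bar b').
\end{equation}
Here $1\le i<r$, $t$ is a term, $\bar a$ is from $A_0\cup\dots\cup A_i$, and $\bar b,\bar b'$ are increasing tuples from $A_{i+1}\cup\dots\cup A_r$ whose corresponding entries lie in the same cell.

In a model of $\Gamma$, the substructure generated by the constants satisfies $\chi$. An element $t(\bar a,\bar b)$ of its cell $\alpha_i$ is determined by $t$, by $\bar a$, and by the cells of the entries of $\bar b$. So this cell has size exactly $|A_i|$, and the $\tau$-reduct is isomorphic to $\mA$. It thus suffices to show that every finite $\Gamma_0\subseteq\Gamma$ has a model.

Let $\Gamma_0$ mention at most $n$ constants. Take a finite $\tau$-structure consisting of $B_0=A_0$ and cells $B_1,\dots,B_r$ of the types $\alpha_1,\dots,\alpha_r$. Expand it to a model of $\chi$ and order it linearly. Put $B_{<j}:=B_0\cup\dots\cup B_{j-1}$. For $j=r,\dots,1$ we choose an $n$-element set $H_j\subseteq B_j$ as follows. Colour each increasing tuple $\bar b$ from $B_j$ of length at most $n$ by recording whether $t(\bar a,\bar b,\bar d)$ lies in $B_{<j}$, and if so, its value. This is done for all terms $t$ used in $\Gamma_0$, all $\bar a$ from $B_{<j}$ and all $\bar d$ from $H_{j+1}\cup\dots\cup H_r$. Choose $H_j$ so that its increasing tuples of equal length have equal colour.

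The number of colours is bounded in terms of $\Gamma_0$, $r$ and $|B_{<j}|$. Hence, by Ramsey's theorem, the sizes $|B_1|,\dots,|B_r|$ can be fixed in advance, in this order, so that all the choices are possible. Interpret the constants from $A_j$ in $H_j$, preserving order. Each sentence \eqref{eq:indisc} of $\Gamma_0$ holds, as we see by changing $\bar b$ into $\bar b'$ one cell at a time.\qed
\end{proof}

\begin{theorem}\label{thm:monadic}
The validity problems of $\df^2$, $\exc^2$, $\ind^2$ and $\inc^2$ are decidable for sentences in which all relation symbols are unary.
\end{theorem}
\begin{proof}
By \cite[Section~3]{KKV}, a sentence of any of these logics translates effectively into an equivalent sentence $\exists\bar R\,\chi$ with $\chi\in\foc^2$. Add to $\chi$ definitions of unary symbols naming the cells. For an $\foc^2$-sentence, the set of tuples of sizes of given unary relations in its finite models is effectively definable in Presburger arithmetic (\cite{KT}; see also \cite[Theorem~25]{BLT}). So we can decide whether every nonzero tuple of cell sizes occurs, that is, whether the given sentence holds in all finite structures. By Lemma~\ref{lem:fin}, this is equivalent to validity.\qed
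\end{proof}

\section{Validity of $\forall\exists$-sentences}

In this section we turn to prenex sentences of dependence logic. Let $\forall\exists[\df]$ be the class of sentences $\forall x\exists y\,\theta$, where $\theta$ is a quantifier-free formula of $\df^2$. Such a sentence is true iff the graph of some function $f:A\to A$ satisfies $\theta$. We shall use the following observation, which is proved by an immediate induction using downward closure.

\begin{lemma}\label{lem:qf}
A team $X$ satisfies a quantifier-free $\df$-formula $\theta$ iff one can assign to each occurrence $o$ of a dependence atom a subteam $X_o$ satisfying that atom, so that every $s\in X$ satisfies $\theta$ when each $o$ is read as ``$s\in X_o$''.
\end{lemma}

The earlier reductions use disjunctions of sentences, which are no longer available. Our first task is to simulate them inside $\theta$.

\begin{definition}
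Let $\mu(x,y)$ be a quantifier-free first-order formula and $\Sigma$ a finite nonempty set of star axioms. A set $W\subseteq A$ is \emph{matchable} if there is an injection $f:W\to A$ with $\mu(a,f(a))$ for all $a\in W$. A \emph{strong model} of $(\Sigma,\mu)$ is a structure in which no witness set of an axiom of $\Sigma$ is matchable.
\end{definition}

The empty set is matchable, so strong models are models of $\Sigma$. For $\mu=\bot$ the converse holds too.

\begin{lemma}\label{lem:merge}
From $(\Sigma,\mu)$ one can compute a sentence of $\forall\exists[\df]$ that has a (finite) countermodel iff $(\Sigma,\mu)$ has a (finite) strong model. Only unary symbols are added, and apart from one occurrence of $\dep{y,x}$, all its dependence atoms are $\dep{y}$.
\end{lemma}
\begin{proof}
Index the axioms $\sigma_t$ by integers $t$ modulo $n$. We may assume that each has $m$ conjuncts $\gamma_{t,1},\dots,\gamma_{t,m}$. Introduce sorts $K_{t,j}$ for $j\le m$, and put $K_t:=\bigvee_jK_{t,j}$ and $K:=\bigvee_tK_t$. Elements outside $K$ are called \emph{ordinary}. The sentence is
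\[
\forall x\exists y\Bigl((K(x)\leftrightarrow K(y))\wedge(\neg K(y)\vee\dep{y})\wedge\bigl((\neg K(x)\wedge\mu(x,y)\wedge\dep{y,x})\vee\textstyle\bigwedge_t\theta_t\bigr)\Bigr),
\]
where
\begin{align*}
\theta_t:={}&\bigl(K(x)\wedge\neg(K_t(x)\wedge K_{t-1}(y))\bigr)\\
&\vee\textstyle\bigvee_{j\le m}\bigl(\dep{y}\wedge\neg K(x)\wedge\neg\gamma_{t,j}(x,y)\bigr)\\
&\vee\textstyle\bigvee_{j\le m}\bigl(\dep{y}\wedge(\neg K(x)\vee K_{t,j}(x))\bigr).
\end{align*}
We call the disjuncts on the second line \emph{tests} and those on the third line \emph{spares}.

The first two conjuncts of the sentence state that $f$ maps ordinary elements to ordinary elements, and all of $K$ to a single $e\in K$. Suppose that $e\in K_{t-1}$. For $s\ne t$, all pairs $(a,e)$ with $a\in K$ satisfy the first disjunct of $\theta_s$. So all spares of $\theta_s$ are available for ordinary pairs, and they can absorb any set of such pairs with at most $m$ values of $y$. In $\theta_t$, the pairs $(a,e)$ with $a\in K\setminus K_t$ satisfy the first disjunct, whereas those with $a\in K_{t,j}$ can go to the $j$th spare and nowhere else.

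Let $\mB$ be a strong model, and add one new element to each $K_{t,j}$. Suppose that $f$ witnesses the sentence, with $e\in K_{t-1}$. Every spare of $\theta_t$ has the constant value $e$, so it receives no ordinary pair. Let $c_j\in B$ be the constant value of $y$ in the $j$th test of $\theta_t$, chosen arbitrarily if this test receives no pair. For $a\in W_{\sigma_t}(\bar c)$, computed in $\mB$, the pair $(a,f(a))$ is in no test. It must therefore go to the disjunct containing $\mu$. Thus $W_{\sigma_t}(\bar c)$ is matchable in $\mB$, a contradiction.

Conversely, let $\mA$ be a countermodel and $B$ its set of ordinary elements. Both $K$ and $B$ are nonempty, since otherwise a constant function witnesses the sentence. We do not need the sorts $K_{t,j}$ to be singletons, but we claim that none is empty. Otherwise, going around the cycle of indices, we find $t$ and $j$ with $K_{t-1}\ne\emptyset$ and $K_{t,j}=\emptyset$. Map $K$ to some $e\in K_{t-1}$ and $B$ to a single ordinary element. Every $\theta_s$, including $\theta_t$, has a spare available for the ordinary pairs. So the sentence is true, a contradiction.

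Suppose now that in the substructure on $B$ some $W:=W_{\sigma_t}(\bar c)$ is matchable. Let $f$ be a matching on $W$, map $K$ to some $e\in K_{t-1}$, and map each $a\in B\setminus W$ to a $c_j$ with $\neg\gamma_{t,j}(a,c_j)$. The pairs from $W$ go to the disjunct containing $\mu$. The pairs from $B\setminus W$ go to the tests in $\theta_t$, and to the spares in $\theta_s$ for $s\ne t$. Again the sentence is true. Hence the substructure on $B$ is a strong model.\qed
\end{proof}

\begin{corollary}\label{cor:const}
For sentences of $\forall\exists[\df]$ with constancy atoms only, validity is $\Sigma^0_1$-complete and validity in finite structures is $\Pi^0_1$-complete, already over graph vocabularies.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:star} to the negation of a first-order $\{E\}$-sentence, and then Lemma~\ref{lem:merge} with $\mu=\bot$, deleting the disjunct that contains $\mu$. The lower bounds follow from the theorems of Church--Turing and Trakhtenbrot. For the upper bounds, note that by Lemma~\ref{lem:qf} these sentences translate into $\fo$, with one existential quantifier for each constancy atom.\qed
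\end{proof}

A single atom $\dep{y,x}$ raises the complexity considerably. The \emph{H\"artig logic} $\har$ extends $\fo$ with formulas $\mathsf{I}uv\,(\chi(u,\bar z),\chi'(v,\bar z))$, which state that the two sets defined have the same cardinality. Its validity problem is not arithmetical; see the survey \cite{HKPV}.

\begin{theorem}\label{thm:hartig}
$\val(\har)\le_m\val(\forall\exists[\df])$. The reduction produces sentences of graph vocabularies with one occurrence of a dependence atom other than a constancy atom.
\end{theorem}
\begin{proof}
Let $\varphi$ be a sentence of $\har$. In an $\{E,J,P,V\}$-structure, let $P_i:=\{p\in P\mid E(p,i)\}$ for $i\in J$. Call the structure \emph{blocked} if no $P_i$ can be mapped injectively into $V$ along edges.

Replace each subformula $\mathsf{I}uv\,(\chi,\chi')$ of $\varphi$, innermost first, by a new atom $R(\bar z)$. Let the $\Sigma^1_1$-sentence $\Phi$ state that $J$, $P$ and $V$ are disjoint, that $V\neq\emptyset$, and that there are relations on $V$ falsifying the resulting first-order sentence and satisfying the following conditions. For each new symbol $R$ and each $\bar c$ from $V$, let $Y,Y'\subseteq V$ be the two sets to be compared.
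\begin{itemize}
\item If $R(\bar c)$ holds, there is a bijection between $Y$ and $Y'$.
\item Otherwise there is $i\in J$ such that $P_i$ is in bijection with one of $Y,Y'$, while the other is the set of successors in $V$ of each element of $P_i$.
\end{itemize}
The bijections are given by quantified relations with $\bar c$ as additional arguments. In a blocked model of $\Phi$, we have $R(\bar c)$ iff $|Y|=|Y'|$, so $V$ carries a countermodel of $\varphi$. Conversely, a countermodel extends to a blocked model of $\Phi$: whenever $|Y|\ne|Y'|$, add an index $i$ and let $P_i$ be a new copy of the larger set. By Lemma~\ref{lem:merge}, it remains to compute a pair $(\Sigma,\mu)$ that has a strong model iff $\Phi$ has a blocked model.

The difficulty is that a nonempty witness set of an axiom of $\Sigma_\Phi$ may be matchable. We shall add to these witness sets a set $N_1$ that uses up all of $V$. Further axioms will ensure that $N_1$ itself is matchable.

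Introduce a new family of sorts $O,N_1,N_2,V_1,V_2,F$, with its own auxiliary sorts. Read $J$, $P$ and $V$ as intersected with $O$. In clauses that do not use $O$, we may then treat $V$ or $P$ as a sort. Let
\[
\mu(x,y):=(P(x)\vee N_1(x)\vee N_2(x))\wedge V(y)\wedge E(x,y).
\]
Write $\eta_s(n,v)$ for $\exists x{\in}V_s\,(E(v,x)\wedge\neg E(n,x))$. The set $\Sigma$ contains the following clauses, for $r,s\in\{1,2\}$.
\begin{align}
&\forall n{\in}N_1\ \exists x{\in}V\,E(n,x)\tag{B1}\\
&\forall f{\in}F\ \forall v{\in}V\ \forall w{\in}V_s\ \bigl(\neg E(f,v)\vee\neg E(v,w)\vee\neg E(f,w)\bigr)\tag{B2}\\
&\forall n{\in}N_r\ \forall v{\in}V\ \forall w{\in}V_s\ \bigl(\neg E(n,v)\vee E(n,w)\vee\exists x{\in}F\,(E(x,v)\wedge E(x,w))\bigr)\tag{B3}\\
&\forall v{\in}V\ \forall n,n'{\in}N_1\ \bigl(\eta_1(n,v)\vee\eta_2(n',v)\vee n=n'\vee\exists x{\in}N_2\,E(x,v)\bigr)\tag{B4}\\
&\forall v{\in}V\ \forall n,n'{\in}N_1\ \forall d{\in}N_2\notag\\
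&\qquad\bigl(\eta_1(n,v)\vee\eta_2(n',v)\vee n=n'\vee\neg E(d,v)\vee\exists x{\in}N_2\,x=d\bigr)\tag{B5}\\
&\forall i{\in}J\ \exists x{\in}P\,E(x,i)\tag{B6}
\end{align}
The literals of (B2) use $F$, $V$ and $V_s$, and those of (B3) use $V$ and $V_s$, in this order. The literal $\neg E(d,v)$ uses $V$. Clause (B5) is trivially true; only its witness sets matter. In addition, for each $\sigma\in\Sigma_\Phi$ with conjuncts $\gamma_j$, the set $\Sigma$ contains the star axiom $\sigma^+$ with conjuncts
\[
N_1(x)\vee\bigl(O(x)\wedge(\neg O(z_j)\vee\gamma_j(x,z_j))\bigr).
\]

Consider a strong model. By (B2) and (B3), if $n\in N_r$ has an edge to $v\in V$, then $n$ has an edge to every successor of $v$ in $V_s$, so $\eta_s(n,v)$ fails. Suppose that distinct $n,n'\in N_1$ have an edge to the same $v\in V$. If no $d\in N_2$ has an edge to $v$, then (B4) has an empty witness set. Otherwise (B5) has the witness set $\{d\}$, which is matchable. Both cases are impossible, so $N_1$ is matchable by (B1).

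Consequently every witness set of each $\sigma^+$ meets $O$. So $O$ is nonempty and carries a model of $\Sigma_\Phi$, which induces a model of $\Phi$. The sets $P_i$ are witness sets of (B6), so this model is blocked.

Conversely, extend a blocked model of $\Phi$ to a model of $\Sigma_\Phi$, and call its domain $O$. For each $v\in V$ add elements $n_r(v)\in N_r$ and $w_s(v)\in V_s$. Draw edges from $n_r(v)$ to $v$, from $n_r(v)$ to $w_s(v)$, and from $v$ to $w_s(v)$. For each pair $(v,w)\in V\times(V_1\cup V_2)$ that is not an edge, add an element of $F$ with edges to $v$ and $w$. Let the new auxiliary sorts be singletons.

A set containing an element outside $P\cup N_1\cup N_2$ is not matchable. This settles (B1)--(B3), which are true and have no witnesses in $P\cup N_1\cup N_2$. If a witness set of (B4) or (B5) lies inside $N_1\cup N_2$, then the parameters have the right sorts, $n=n'=n_1(v)$, and in (B5) also $d=n_2(v)$. The witness set is then $\{n_1(v),n_2(v)\}$, which is not matchable. A witness set of (B6) contains an auxiliary element or is some $P_i$, so it is not matchable. A witness set of $\sigma^+$ contains $N_1$ and an element of $O$. It is not matchable either, because the only matching of $N_1$ is onto $V$. So we have a strong model.\qed
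\end{proof}

In view of Proposition~\ref{prop:rank}, one would expect that $\har$ can be replaced by $\so$ in this theorem. The next lemma is the reason why ZFC does not prove this.

\begin{lemma}\label{lem:ccc}
If a sentence of $\forall\exists[\df]$ is false in a structure $\mA$, then it remains false in $\mA$ in every forcing extension by a partial order with the countable chain condition.
\end{lemma}
\begin{proof}
On subsets of the graph of a function, every dependence atom in $x,y$ is either trivially true or equivalent to $\dep{x}$, $\dep{y}$ or $\dep{y,x}$. Fix an element $c_o$ for each occurrence $o$ of a constancy atom. For $a\in A$, let $\mathcal F_a$ consist of the finite sets $\{b\}\times\Lambda$ with the following property: $\Lambda$ is a set of occurrences of $\dep{y,x}$, and the quantifier-free part of the sentence holds at $(a,b)$ when exactly these occurrences of $\dep{y,x}$ are read as true and each constancy atom $o$ is read as $x=c_o$ or $y=c_o$. By Lemma~\ref{lem:qf}, the sentence is true iff, for some $\bar c$, one can choose pairwise disjoint sets $g(a)\in\mathcal F_a$. The families $\mathcal F_a$ do not change under forcing.

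Suppose that a condition $q$ forces $\dot g$ to be such a choice for $\bar c$. In the ground model, form a bipartite graph by joining $a$ to a pair $(b,o)$ if some extension of $q$ forces $(b,o)\in\dot g(a)$. By the chain condition, $\dot g(a)$ has countably many possible values, so $a$ has countable degree. So does $(b,o)$, because conditions that put it into $\dot g(a)$ for different $a$ are incompatible. Hence the connected components are countable.

Given a component, list its vertices from $A$ as $a_0,a_1,\dots$, and choose conditions $q\ge q_0\ge q_1\ge\cdots$ such that $q_i$ decides $\dot g(a_i)$. The decided values belong to the families $\mathcal F_{a_i}$, are pairwise disjoint, and are contained in the component. Doing this separately for every component yields a suitable choice $g$ in the ground model.\qed
\end{proof}

Both parts of the following proof adapt arguments of V\"a\"an\"anen for the H\"artig logic; see \cite{Va80,HKPV,VW}.

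\begin{theorem}\label{thm:indep}
\begin{enumerate}
\item If\/ $\mathbf V=\mathbf L$, then $\val(\forall\exists[\df])\equiv_m\val(\so)$.
\item There is a cardinal $\kappa$ such that after adding $\kappa$ Cohen reals, $\val(\so)$ is not even Turing reducible to $\val(\forall\exists[\df])$.
\end{enumerate}
Hence, if ZFC is consistent, it does not decide whether $\val(\forall\exists[\df])\equiv_m\val(\so)$.
\end{theorem}
\begin{proof}
1. By Theorem~\ref{thm:hartig}, we only need the known fact that $\mathbf V=\mathbf L$ implies $\val(\so)\le_m\val(\har)$. We recall the argument. For an uncountable cardinal $\kappa$, the set $\mathbf L_\kappa$ contains all subsets of its elements. So a sentence $\varphi$ as in Lemma~\ref{lem:so} has a countermodel iff some such $\mathbf L_\kappa$ satisfies the first-order statement ``for some nonempty $U$, the power set of $U^r$ exists and $\varphi$ fails in $U$''. Up to isomorphism, these $\mathbf L_\kappa$ are the parts $(M,\in)$ of the models of a single $\har$-sentence. This sentence contains extensionality and the finitely many axioms whose transitive models are the $\mathbf L_\alpha$ with $\alpha>\omega$ a limit. It expresses well-foundedness by attaching to the elements of $M$ sets whose sizes increase strictly along $\in$. Finally, it states that each element of $M$ has fewer members than $M$ has.

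2. Let $\mathbb C_\kappa$ be the partial order adding $\kappa$ Cohen reals. Consider those $\varphi\in\forall\exists[\df]$ for which some $\mathbb C_\nu$, with $\nu$ infinite, forces that $\varphi$ is not valid. By homogeneity, this does not depend on the condition. For each such $\varphi$ choose a suitable $\nu_\varphi$, and a cardinal $\kappa_\varphi$ such that $\mathbb C_{\nu_\varphi}$ forces the existence of a countermodel of size at most $\kappa_\varphi$. Let $\kappa$ be an infinite cardinal above all $\nu_\varphi$ and $\kappa_\varphi$, and force with $\mathbb C_\kappa$.

If $\varphi$ is not valid in this extension, then $\nu_\varphi$ is defined. The model generated by the first $\nu_\varphi$ Cohen reals contains a countermodel of size at most $\kappa_\varphi$. By Lemma~\ref{lem:ccc}, it remains a countermodel when the other Cohen reals are added. In the final model $2^{\aleph_0}\ge\kappa$, so every non-valid sentence of $\forall\exists[\df]$ has a countermodel of size at most $2^{\aleph_0}$.

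We now argue in the final model. Structures of size at most $2^{\aleph_0}$, and relations on them, are coded in $\mathbf V_{\omega+2}$. Thus $\val(\forall\exists[\df])$ is definable without parameters in $(\mathbf V_{\omega+2},\in)$, and so is every set Turing reducible to it. By Tarski's theorem, the first-order theory of $(\mathbf V_{\omega+2},\in)$ is not so definable. But this theory reduces to $\val(\so)$, since one second-order sentence characterizes the structure up to isomorphism.\qed
\end{proof}

We finish by locating the border of decidability among all quantifier prefixes. Here the number of variables is not restricted.

\begin{theorem}\label{thm:prefix}
Let $\pi$ be a nonempty word over $\{\exists,\forall\}$. Validity of relational prenex $\df$-sentences with prefix $\pi$ is decidable iff $\pi$ belongs to $\exists^*$, $\forall^*$ or $\exists\forall^*$.
\end{theorem}
\begin{proof}
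Any other prefix contains $\forall\exists$ or $\exists\exists\forall$ as a subsequence, and we may add dummy quantifiers. In the first case Corollary~\ref{cor:const} applies. In the second, undecidability follows from Goldfarb's theorem that satisfiability of first-order $\forall\forall\exists$-sentences with equality is undecidable \cite{Goldfarb}.

For a prefix in $\exists^*$, singleton teams suffice. So all dependence atoms can be replaced by $\top$, and we obtain an existential first-order sentence. It is valid iff it holds in all one-element structures.

It remains to treat $\varphi=\exists x\forall\bar y\,\theta$. By Lemma~\ref{lem:qf}, $\varphi$ is effectively equivalent to a sentence $\exists x\,\Psi(x)$, where $\Psi$ is a $\Sigma^1_1$-formula with a universal first-order part. Such a formula $\Psi(b)$ is preserved in substructures containing $b$. By compactness, it holds in a structure if it holds in all finite substructures containing $b$.

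Let $\mathfrak R$ be the countable random structure of the vocabulary of $\varphi$. For a nonempty set $S$ of atomic $1$-types, let $\mathfrak R_S$ be its substructure on the elements whose type is in $S$. We claim that $\varphi$ is valid if it holds in each of the finitely many $\mathfrak R_S$. Given $\mA$, let $S$ be the set of types it realizes. Choose $a$ with $\mathfrak R_S\models\Psi(a)$, and $b\in A$ of the same type. Every finite substructure of $\mA$ containing $b$ embeds into $\mathfrak R_S$ with $b\mapsto a$. Hence $\mA\models\Psi(b)$, which proves the claim.

Kolaitis and Vardi \cite{KV} showed that it is decidable whether a $\Sigma^1_1$-sentence with first-order part in $\exists^*\forall^*$ holds in $\mathfrak R$. Applying this to the relativizations of $\exists x\,\Psi$ to the sets $S$ decides the validity of $\varphi$.\qed
\end{proof}

\section{Conclusion}

We have classified the validity problems of four two-variable logics with team semantics over all relational vocabularies. They are decidable in the monadic case. Otherwise they are as hard as second-order logic for $\df^2$, $\exc^2$ and $\ind^2$, and $\Pi^1_2$-complete for $\inc^2$. For dependence logic, the step from a decidable problem to the maximal complexity is made by a single occurrence of a dependence atom. Quantifier rank two also suffices for the maximal complexity, but for prenex sentences with two quantifiers the question is independent of ZFC.

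We have not determined the computational complexity of the monadic cases, nor the exact degrees of the undecidable prefix classes with three or more quantifiers. It would also be interesting to know whether $\val(\forall\exists[\df])$ reduces, provably in ZFC, to the validity problem of the H\"artig logic.

\end{document}
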